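\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1.}\ }

\begin{document}
\title{A short proof of the minimax rates for blockwise SVD with error in the operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a signal from a noisy image when the operator is block diagonal in known bases and is itself observed in Gaussian noise. Delattre, Hoffmann, Picard and Vareschi found the minimax rates over Sobolev balls, up to logarithmic factors. We give a short, self-contained proof of their upper bound, for the same estimator, and of their lower bound. The upper bound rests on a deterministic inequality for the thresholded inverse of a matrix, valid for perturbations of any size. The lower bound uses rank-one perturbations that leave the image unchanged and reduce the problem to guessing independent signs. The argument also shows that the logarithmic loss in the noise level of the operator can be removed, with a tuning that depends neither on the smoothness of the signal nor on the degree of ill-posedness.
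\end{abstract}

\section{Introduction}
\subsection{Motivation}
Let $K:\bH\to\G$ be a bounded linear operator between real Hilbert spaces. We wish to recover $f\in\bH$ from
\begin{equation}\label{obs signal}
y_n=Kf+n^{-1/2}\dot W,
\end{equation}
where $\dot W$ is a Gaussian white noise on $\G$. The operator is available only through the measurement
\begin{equation}\label{obs operator}
K_\delta=K+\delta\dot B,
\end{equation}
where the entries of $\dot B$ in orthonormal bases are independent standard Gaussian variables. We suppose that $K$ is block diagonal in known bases, the blocks being unknown. Two examples motivate this structure.

\step{Spherical deconvolution} An average of rotations, acting on $L^2(\mathbb S^2)$, preserves the spherical harmonics of each degree. The blocks are in general full matrices, and their size grows with the degree.

\step{Circular deconvolution} A periodic convolution acts on each frequency separately, so the blocks have bounded size.

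\medskip
For general operators, the model was studied by Efromovich and Koltchinskii \cite{EK} and by Hoffmann and Rei\ss\ \cite{HR}. For diagonal operators, see Neumann \cite{Neumann} in density deconvolution, and Cavalier and Hengartner \cite{CH} and Johannes and Schwarz \cite{JS} in the sequence model. The block diagonal case is due to Delattre, Hoffmann, Picard and Vareschi \cite{DHPV}. Vareschi \cite{Vareschi} later treated $L^p$ losses on the sphere by means of needlets, and Spokoiny \cite{Spokoiny} analysed a penalised likelihood method for general noisy operators.

In \cite{DHPV}, the upper bound is obtained by splitting the loss repeatedly, into nine terms altogether, according to the outcomes of two thresholds and the sizes of the noises and of the signal. Neumann series handle the favourable events and deviation inequalities handle the others. The lower bound puts a Gaussian prior on a whole block. It then requires a linearisation of the inverse with control of the remainder, Anderson's lemma, and an estimate of the prior mass that falls outside the parameter set. We have three aims:
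\begin{itemize}
\item[i)] To prove the upper bound from one pathwise inequality, with no series expansion and no exceptional event for $\dot B$.
\item[ii)] To prove the lower bound with an explicit finite family that lies inside the parameter set and needs no linearisation.
\item[iii)] To read off from these proofs which features of the tuning matter.
\end{itemize}

\subsection{Main results and organisation of the paper}
Section \ref{framework} recalls the framework and the estimator of \cite{DHPV}. Section \ref{results} states the upper and lower bounds of that paper, with explicit conditions on the tuning constants, and discusses iii). Section \ref{examples} returns to the two examples. Section \ref{proofs} contains the proofs, which rely on no outside result beyond elementary probability and linear algebra.

The main simplification is Lemma \ref{inverse lemma}. Let $R$ be the thresholded inverse of a noisy version of a matrix $A$. The triangle inequality for the smallest singular value bounds both $R$ and $RA-I$, whether or not the noise is small. The loss on each block is then a sum of two parts, one for each source of error, and a fourth moment of the operator noise suffices.

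Several ingredients have precedents. Lemma \ref{inverse lemma} is a pathwise matrix counterpart of Neumann's moment bound for a thresholded reciprocal \cite{Neumann}, see also \cite{JS}. Lemma \ref{threshold lemma} is the usual keep-or-kill inequality of thresholding theory \cite{DJ,Cai}. The estimates of Lemma \ref{noise lemma} are classical \cite{DS}. We derive them by averaging over an auxiliary random vector, a known device, see \cite{HKZ,LPC}. For the lower bound, the idea of moving $K$ and $f$ while keeping $Kf$ fixed appears in \cite{DHPV} and, with two hypotheses in the diagonal case, in \cite{JS}. We combine it with Assouad's hypercube method \cite{Tsybakov}.

\section{Estimation by blockwise SVD}\label{framework}
\subsection{The blockwise SVD property}
Fix orthonormal bases $(e_\lambda)_{\lambda\in\Lambda}$ of $\bH$ and $(g_\lambda)_{\lambda\in\Lambda}$ of $\G$, a real number $d\geq1$, and a partition $\Lambda=\bigcup_{\ell\geq1}\Lambda_\ell$ whose sizes $m_\ell=|\Lambda_\ell|$ satisfy
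\begin{equation}\label{block size}
\ell^{d-1}\lesssim m_\ell\lesssim\ell^{d-1}.
\end{equation}
The two constants in \eqref{block size} are regarded as fixed throughout. Let $H_\ell$ and $G_\ell$ be the spans of the $e_\lambda$ and of the $g_\lambda$ for $\lambda\in\Lambda_\ell$. We identify both with $\R^{m_\ell}$ and write $f_\ell$ for the component of $f$ in $H_\ell$. For vectors, $\|\cdot\|$ is the Euclidean norm, and for matrices it is the operator norm. The unknown operator ranges over a class $\mathcal G$.

\begin{assumption}[Blockwise SVD]\label{A1}
Each $K\in\mathcal G$ maps $H_\ell$ into $G_\ell$ for all $\ell\geq1$. We denote the corresponding $m_\ell\times m_\ell$ matrix by $K_\ell$.
\end{assumption}

\begin{assumption}[Spectral behaviour]\label{A2}
The matrices $K_\ell$ are invertible and, for some $\nu\geq0$ and all $K\in\mathcal G$,
\[
Q_1(K)=\sup_{\ell\geq1}\ell^{-\nu}\|K_\ell^{-1}\|<\infty,\qquad
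Q_2(K)=\sup_{\ell\geq1}\ell^{\nu}\|K_\ell\|<\infty .
\]
\end{assumption}

For $s,M>0$ and $Q=(Q_1,Q_2)$ with $Q_1>0$ and $Q_1Q_2\geq1$, the parameter sets are
\begin{align*}
\mathcal W^s(M)&=\Big\{f\in\bH:\ \sum_{\ell\geq1}\ell^{2s}\|f_\ell\|^2\leq M^2\Big\},\\
\mathcal G^\nu(Q)&=\big\{K\in\mathcal G:\ Q_1(K)\leq Q_1,\ Q_2(K)\leq Q_2\big\}.
\end{align*}

\subsection{Reconstruction from noisy data}
On the $\ell$-th block, the observations \eqref{obs signal} and \eqref{obs operator} read
\begin{equation}\label{sequence model}
z_\ell=K_\ell f_\ell+n^{-1/2}\eta_\ell,\qquad K_{\delta,\ell}=K_\ell+\delta B_\ell .
\end{equation}
The vector $\eta_\ell$ and the matrix $B_\ell$ each have independent standard Gaussian entries. For $\lambda_0,\mu_0>0$, set
\begin{equation}\label{thresholds}
\kappa_\ell=\lambda_0\big(m_\ell\,\delta^2|\log\delta|\big)^{-1/2}\wedge n^{1/2},\qquad
\tau_\ell=\mu_0\big(m_\ell\,n^{-1}\log n\big)^{1/2}.
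\end{equation}
Let $R_\ell=K_{\delta,\ell}^{-1}$ if this inverse exists and has norm at most $\kappa_\ell$, and let $R_\ell=0$ otherwise. Write $T_\tau(z)=z\one_{\{\|z\|\geq\tau\}}$. Given a maximal level $L$, the estimator $\widehat f_{n,\delta}$ of \cite{DHPV} has components
\begin{equation}\label{estimator}
\widehat f_\ell=R_\ell\,T_{\tau_\ell}(z_\ell)\quad\text{for }\ell\leq L,\qquad \widehat f_\ell=0\quad\text{for }\ell>L .
\end{equation}

\section{Main results}\label{results}
\subsection{Minimax rates of convergence}
We abbreviate
\[
p=2\nu+d-1,\qquad \gamma=1\wedge\frac{2s}{2\nu+d-1},\qquad \alpha=\frac{2s}{2(s+\nu)+d}.
\]
When $p=0$ we read $1/p=+\infty$, so that $\gamma=1$ and $\delta^{-2/p}=+\infty$. The next two statements are Theorems 3.1 and 3.2 of \cite{DHPV}.

\begin{theorem}[Upper bounds]\label{upper}
Let $\mathcal G$ satisfy Assumptions \ref{A1} and \ref{A2}, and let $n\geq2$ and $0<\delta\leq\delta_0<1$. Define $\widehat f_{n,\delta}$ by \eqref{thresholds} and \eqref{estimator}, with $\lambda_0\leq|\log\delta_0|^{1/2}$, $\mu_0\geq6$ and
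\begin{equation}\label{level}
L=\big\lfloor\delta^{-2/(2\nu+d-1)}\big\rfloor\wedge\big\lfloor n^{1/(2\nu+d)}\big\rfloor .
\end{equation}
Then, for all $s,M>0$ and all $Q$ with $Q_1>0$ and $Q_1Q_2\geq1$,
\begin{equation}\label{upper rate}
\sup_{f\in\mathcal W^s(M),\,K\in\mathcal G^\nu(Q)}\E\big[\|\widehat f_{n,\delta}-f\|_{\bH}^2\big]
\lesssim\big(\delta^2|\log\delta|\big)^{\gamma}\vee\big(n^{-1}\log n\big)^{\alpha},
\end{equation}
with a constant depending only on $d,s,\nu,M,Q,\lambda_0$ and $\mu_0$.
\end{theorem}

The statement in \cite{DHPV} is written for $n\geq1$, but the value $n=1$ has to be excluded. There the right-hand side of \eqref{upper rate} tends to $0$ with $\delta$, while $L=1$ and every $f\in H_2$ incurs a loss of at least $\|f\|_{\bH}^2$.

\begin{theorem}[Lower bounds]\label{lower}
Let $\mathcal G$ be the class of all operators satisfying Assumptions \ref{A1} and \ref{A2}, and let $Q_2>1/Q_1$. Suppose that the data are $K_\delta$ and the noiseless image $Kf$. Then, for all $s,M>0$ and $0<\delta<1$,
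\begin{equation}\label{lower rate}
\inf_{\widehat f}\ \sup_{f\in\mathcal W^s(M),\,K\in\mathcal G^\nu(Q)}\E\big[\|\widehat f-f\|_{\bH}^2\big]\gtrsim\delta^{2\gamma},
\end{equation}
where the infimum is over all estimators and the constant depends only on $d,s,\nu,M$ and $Q$.
\end{theorem}

Taking the full class $\mathcal G$ is implicit in \cite{DHPV}, where the proof lets $K_\ell$ range over all matrices obeying the two norm constraints. Some such condition is needed, since the minimax risk vanishes when $\mathcal G$ has a single element.

\subsection{Discussion}\label{discussion}
\subsubsection*{The logarithmic factor in $\delta$}
Put $\omega=\lambda_0^{-1}\delta|\log\delta|^{1/2}$, so that $\kappa_\ell=(m_\ell\,\omega^2)^{-1/2}\wedge n^{1/2}$. Our proof uses only that $\omega\geq\delta$, and it gives the bound $\omega^{2\gamma}\vee(n^{-1}\log n)^\alpha$. We may therefore take $\omega=\delta$ instead and obtain the rate
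\begin{equation}\label{sharp rate}
\delta^{2\gamma}\vee\big(n^{-1}\log n\big)^{\alpha},
\end{equation}
whose first term matches \eqref{lower rate} exactly. For diagonal operators, rates free of this logarithm are known \cite{Neumann,JS}.

\subsubsection*{Adaptation to $s$ and $\nu$}
The proof applies to every integer $L$ between the value \eqref{level} and $n^{1/d}$. With $L=\lfloor n^{1/d}\rfloor$ and $\omega=\delta$, the estimator depends on none of $s,\nu,M,Q$, and it achieves \eqref{sharp rate} for all $s>0$, $\nu\geq0$ and $d\geq1$. For $d=1$, the discussion of adaptation to $\nu$ in \cite{DHPV} required a known lower bound on $s$.

\subsubsection*{The role of the noise distribution}
The noises enter the upper bound only through the two inequalities of Lemma \ref{noise lemma}. In particular, $\dot W$ and $\dot B$ need not be independent.

\section{Application to blind deconvolution}\label{examples}
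\subsection{Spherical deconvolution}
Let $\bH=\G=L^2(\mathbb S^2)$ and $Kf(x)=\int_{SO(3)}g(u)f(u^{-1}x)\,du$, with $g$ integrable. Take for $H_\ell=G_\ell$ the real spherical harmonics of degree $\ell-1$. This space is invariant under rotations and has dimension $2\ell-1$, so Assumption \ref{A1} holds with $d=2$. If $g$ is such that Assumption \ref{A2} holds, the tuning of Section \ref{discussion} gives the rate
\[
(\delta^2)^{1\wedge 2s/(2\nu+1)}\vee(n^{-1}\log n)^{s/(s+\nu+1)}.
\]

\subsection{Circular deconvolution}
Let $\bH=\G=L^2(\R/\mathbb Z)$ and $Kf=g\star f$. Take for $H_\ell=G_\ell$ the span of $\cos(2\pi(\ell-1)x)$ and $\sin(2\pi(\ell-1)x)$, so that $d=1$. The block $K_\ell$ is an orthogonal matrix multiplied by the modulus of the Fourier coefficient of $g$ at frequency $\ell-1$. Assumption \ref{A2} says that this modulus is of order $\ell^{-\nu}$, and the same tuning gives the rate
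\[
(\delta^2)^{1\wedge s/\nu}\vee(n^{-1}\log n)^{2s/(2s+2\nu+1)}.
\]

\section{Proofs}\label{proofs}
\subsection{Preliminary estimates}
The first two lemmas are deterministic. The third contains all the probability needed for Theorem \ref{upper}.

\begin{lemma}[Thresholded inverse]\label{inverse lemma}
Let $A$ and $\Delta$ be square matrices of the same size, with $A$ invertible and $\|A^{-1}\|\leq a$. Let $\kappa>0$ and $U\geq1+\kappa\|\Delta\|$. Put $R=(A+\Delta)^{-1}$ if this inverse exists and has norm at most $\kappa$, and $R=0$ otherwise. Then
\[
\|R\|\leq\kappa\wedge aU\qquad\text{and}\qquad\|RA-I\|\leq U^2\Big(1\wedge\frac a\kappa\Big).
\]
\end{lemma}
\begin{proof}
Let $\sigma=\min_{\|v\|=1}\|(A+\Delta)v\|$. Since $\|Av\|\geq1/a$ for unit vectors $v$,
\begin{equation}\label{key}
1/a\leq\sigma+\|\Delta\|\leq U\,(\sigma\vee\kappa^{-1}).
\end{equation}
If $\sigma\geq\kappa^{-1}$, then $\|R\|=1/\sigma\leq\kappa\wedge aU$ by \eqref{key}. Moreover $RA-I=-R\Delta$ and $\|\Delta\|\leq U/\kappa$, so $\|RA-I\|\leq U(1\wedge aU/\kappa)$. If $\sigma<\kappa^{-1}$, then $R=0$ and \eqref{key} gives $\kappa\leq aU$, so $\|RA-I\|=1=1\wedge aU/\kappa$. In both cases the claim follows because $U\geq1$.
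\end{proof}

\begin{lemma}[Thresholded vector]\label{threshold lemma}
For all vectors $w,\xi$ and all $\tau>0$,
\[
\|T_\tau(w+\xi)-w\|\leq2\big(\|w\|\wedge\tau\big)+3\|\xi\|\one_{\{\|\xi\|>\tau/2\}} .
\]
\end{lemma}
\begin{proof}
The left-hand side equals $\|\xi\|$ if $\|w+\xi\|\geq\tau$. Otherwise it equals $\|w\|$, and then $\|w\|<\tau+\|\xi\|$. When $\|\xi\|>\tau/2$, it is thus at most $3\|\xi\|$ in both cases. When $\|\xi\|\leq\tau/2$, the first case forces $\|\xi\|\leq\tau/2\leq\|w\|$ and the second forces $\|w\|<2\tau$. Either way we get at most $2(\|w\|\wedge\tau)$.
\end{proof}

\begin{lemma}[Size of the noise]\label{noise lemma}
Let $\eta\in\R^m$ and $B\in\R^{m\times m}$ each have independent standard Gaussian entries. Then
\[
\E\big[e^{\|\eta\|^2/(4m)}\big]\leq\sqrt2\qquad\text{and}\qquad\E\big[e^{\|B\|^2/(8m)}\big]\leq2 .
\]
\end{lemma}
\begin{proof}
Direct integration gives $\E[e^{\|\eta\|^2/4}]=2^{m/2}$. Let $x,x'$ be standard Gaussian vectors in $\R^m$, with $x,x',B$ independent. Given $B$, we have $\|Bx\|\geq\|B\|\langle v,x\rangle$ for a top right singular unit vector $v$ of $B$, whence $\E[e^{\|Bx\|/2}\mid B]\geq e^{\|B\|^2/8}$. Given $x$, the vector $Bx$ has the law of $\|x\|x'$. Hence
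\[
\E\big[e^{\|B\|^2/8}\big]\leq\E\big[e^{\|x\|\|x'\|/2}\big]\leq\E\big[e^{(\|x\|^2+\|x'\|^2)/4}\big]=2^m .
\]
Both claims now follow from Jensen's inequality for the concave map $t\mapsto t^{1/m}$.
\end{proof}

\subsection{Proof of Theorem \ref{upper}}
Put $\varepsilon^2=n^{-1}\log n$, so that $n^{-1}\leq2\varepsilon^2$. With $\omega=\lambda_0^{-1}\delta|\log\delta|^{1/2}$, we have
\begin{equation}\label{tuning}
\kappa_\ell^{-2}=m_\ell\,\omega^2\vee n^{-1},\qquad\omega\geq\delta,\qquad
\big\lfloor\delta^{-2/p}\wedge n^{1/(p+1)}\big\rfloor\leq L\leq n^{1/d}.
\end{equation}
Nothing else about $\omega$ and $L$ will be used. Fix $f\in\mathcal W^s(M)$ and $K\in\mathcal G^\nu(Q)$.

\step{$\bullet$ The risk on one block}
For $\ell\leq L$, set
\[
a_\ell=Q_1\ell^\nu,\qquad U_\ell=1+m_\ell^{-1/2}\|B_\ell\|,\qquad X_\ell=\|\eta_\ell\|^2/m_\ell .
\]
Since $\kappa_\ell\delta\leq m_\ell^{-1/2}$, Lemma \ref{inverse lemma} applies with $A=K_\ell$, $\Delta=\delta B_\ell$, $a=a_\ell$ and $U=U_\ell$. Write
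\[
\widehat f_\ell-f_\ell=R_\ell\big(T_{\tau_\ell}(z_\ell)-K_\ell f_\ell\big)+(R_\ell K_\ell-I)f_\ell ,
\]
and apply Lemma \ref{threshold lemma} with $w=K_\ell f_\ell$ and $\xi=n^{-1/2}\eta_\ell$. We multiply the first term of that lemma by $\|R_\ell\|\leq a_\ell U_\ell$ and the second by $\|R_\ell\|\leq n^{1/2}$. As $\mu_0\geq6$, the inequality $\|\xi\|>\tau_\ell/2$ implies $X_\ell>9\log n$. Thus, for every outcome,
\begin{multline}\label{pathwise}
\|\widehat f_\ell-f_\ell\|\leq2U_\ell\,a_\ell\big(\|K_\ell f_\ell\|\wedge\tau_\ell\big)
+U_\ell^2\,\|f_\ell\|\Big(1\wedge\frac{a_\ell}{\kappa_\ell}\Big)\\
+3\|\eta_\ell\|\one_{\{X_\ell>9\log n\}} .
\end{multline}
By Lemma \ref{noise lemma}, $\E[U_\ell^4]$ is bounded by an absolute constant. By the same lemma and the inequalities $X\leq36e^{X/36}$ and $\one_{\{X>9\log n\}}\leq n^{-2}e^{2X/9}$,
\[
\E\big[\|\eta_\ell\|^2\one_{\{X_\ell>9\log n\}}\big]\leq36\,m_\ell\,n^{-2}\,\E\big[e^{X_\ell/4}\big]\lesssim m_\ell\,n^{-2}.
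\]
The deterministic factors in \eqref{pathwise} satisfy
\[
a_\ell\|K_\ell f_\ell\|\leq Q_1Q_2\|f_\ell\|,\qquad a_\ell^2\tau_\ell^2\lesssim\ell^p\varepsilon^2,\qquad
a_\ell^2\kappa_\ell^{-2}\lesssim\ell^p\omega^2+\ell^p\varepsilon^2 .
\]
Also $\|f_\ell\|^2(1\wedge\ell^p\varepsilon^2)\lesssim\|f_\ell\|^2\wedge\ell^p\varepsilon^2$, because $\|f_\ell\|\leq M$. Squaring \eqref{pathwise} and taking expectations, we obtain
\begin{equation}\label{block risk}
\E\big[\|\widehat f_\ell-f_\ell\|^2\big]\lesssim\big(\|f_\ell\|^2\wedge\ell^p\varepsilon^2\big)+\|f_\ell\|^2\big(1\wedge\ell^p\omega^2\big)+m_\ell\,n^{-2}.
\end{equation}

\step{$\bullet$ Summation over the blocks}
For the first term of \eqref{block risk}, splitting the sum at the real number $k=\varepsilon^{-2/(2s+p+1)}$ gives
\[
\sum_{\ell\geq1}\big(\|f_\ell\|^2\wedge\ell^p\varepsilon^2\big)\leq k^{p+1}\varepsilon^2+M^2k^{-2s}=(1+M^2)\,\varepsilon^{2\alpha}.
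\]
For the second, $1\wedge t\leq t^\gamma$ and $p\gamma\leq2s$ give
\[
\sum_{\ell\geq1}\|f_\ell\|^2\big(1\wedge\ell^p\omega^2\big)\leq\omega^{2\gamma}\sum_{\ell\geq1}\ell^{p\gamma}\|f_\ell\|^2\leq M^2\omega^{2\gamma}.
\]
The third contributes $\sum_{\ell\leq L}m_\ell\,n^{-2}\lesssim L^dn^{-2}\leq n^{-1}\lesssim\varepsilon^{2\alpha}$. Finally, by \eqref{tuning}, the blocks beyond $L$ contribute
\[
\sum_{\ell>L}\|f_\ell\|^2\leq M^2(L+1)^{-2s}\leq M^2\big(\delta^{4s/p}\vee n^{-2s/(p+1)}\big)\lesssim\omega^{2\gamma}\vee\varepsilon^{2\alpha}.
\]
The risk is therefore at most a constant times $\omega^{2\gamma}\vee\varepsilon^{2\alpha}$, which proves \eqref{upper rate}. \qed

\subsection{Proof of Theorem \ref{lower}}
Since $Q_2>1/Q_1$, we can fix $c>0$ and $0<\rho\leq1/2$, depending only on $Q$, with $c(1-\rho)\geq1/Q_1$ and $c(1+\rho)\leq Q_2$. Fix a level $\ell\geq1$, write $m=m_\ell$, and put
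\[
b=c\,\ell^{-\nu},\qquad h=\frac\delta b\wedge\frac\rho{\sqrt m},\qquad r=\tfrac12M\ell^{-s}.
\]

\step{$\bullet$ A hypercube with constant image}
Let $u=(1,0,\ldots,0)^T\in\R^m$. For $\theta\in\{-1,1\}^m$, define $(K^\theta,f^\theta)$ by
\[
K^\theta_\ell=b\,(I-h\theta u^T),\qquad f^\theta_\ell=r\Big(u+\frac{h\theta}{1-h\theta_1}\Big),
\]
and by $K_j^\theta=cj^{-\nu}I$ and $f_j^\theta=0$ for $j\neq\ell$. We have $\|h\theta u^T\|=h\sqrt m\leq\rho$, so the singular values of $K_\ell^\theta$ lie in $[b(1-\rho),b(1+\rho)]$ and $K^\theta\in\mathcal G^\nu(Q)$. From $(I-h\theta u^T)u=u-h\theta$ and $(I-h\theta u^T)\theta=(1-h\theta_1)\theta$ we get
\[
K_\ell^\theta f_\ell^\theta=br\,u .
\]
Hence $K^\theta f^\theta$ does not depend on $\theta$. The same identity gives $\|f_\ell^\theta\|\leq r/(1-\rho)\leq2r$, so $f^\theta\in\mathcal W^s(M)$.

\step{$\bullet$ Guessing the signs}
Draw $\theta$ uniformly, independently of $\dot B$. The sign $\theta_i$ enters the data only through the entry $(i,1)$ of $K_{\delta,\ell}$, which is a known constant plus $-bh\theta_i+\delta(B_\ell)_{i1}$. The pair formed by $\theta_i$ and this entry is independent of the rest of the data. The likelihood ratio test between the two Gaussian laws of this entry is therefore the best guess of $\theta_i$. So every guess is wrong with probability at least $\Phi(-bh/\delta)\geq\Phi(-1)$, where $\Phi$ is the standard normal distribution function.

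Given an estimator $\widehat f$, guess $\theta_i$ by the sign of the $i$-th coordinate of $\widehat f_\ell-ru$, with ties broken arbitrarily. The $i$-th coordinate of $f_\ell^\theta-ru$ has sign $\theta_i$ and modulus $rh/(1-h\theta_1)\geq rh/2$. Each wrong guess thus adds at least $r^2h^2/4$ to the loss. Bounding the maximal risk below by the average over $\theta$, we obtain
\begin{align*}
\sup_{f\in\mathcal W^s(M),\,K\in\mathcal G^\nu(Q)}\E\big[\|\widehat f-f\|_{\bH}^2\big]
&\geq\tfrac14\,\Phi(-1)\,m\,r^2h^2\\
&\gtrsim\ell^{-2s}\big(1\wedge\ell^p\delta^2\big),
\end{align*}
with a constant that depends neither on $\ell$ nor on $\delta$.

\step{$\bullet$ Choice of the level}
If $p\leq2s$, the choice $\ell=1$ gives $\delta^2$. If $p>2s$, the choice $\ell=\lceil\delta^{-2/p}\rceil\leq2\delta^{-2/p}$ gives at least $4^{-s}\delta^{4s/p}$. In both cases this is \eqref{lower rate}. \qed

\end{document}
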